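\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tU}{\mathtt U}
\newcommand{\tR}{\mathtt R}
\newcommand{\tM}{\mathtt M}
\newcommand{\tW}{\mathtt W}
\newcommand{\tS}{\mathtt S}

\begin{document}

\title{Sharp threshold and failure of the large deviation principle
for the norm cocycle of products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_n=g_n\ldots g_1$ be a product of i.i.d.\ invertible real matrices whose law is compactly supported, strongly irreducible and proximal. The large deviation principle is known for $\log\|G_n\|$. We show that it is false in general for the norm cocycle $\log|G_nv|$: there is a finitely supported law on $GL(8,\R)$ for which it fails for Lebesgue almost every $v$. We also find the exact threshold. For every law and almost every $v$, the limit of $\frac1n\log\E|G_nv|^s$ exists for all $s\geq-1$, whereas for each $s<-1$ there is a law for which it exists for almost no $v$. The principle can also fail, in every dimension $d\geq2$, when the starting direction has the stationary distribution. It holds in full, with an explicit rate function, for laws with a suitable absolutely continuous component.
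\end{abstract}

\section{Introduction}

\subsection{Background and objectives}

Let $(g_n)_{n\geq1}$ be i.i.d.\ random matrices with law $\mu$ on $GL(d,\R)$, $d\geq2$, and put $G_n=g_n\ldots g_1$. A starting point $x=\R v$ in the projective space $\PP^{d-1}$ determines the Markov chain $X_n^x=\R G_nv$ and the norm cocycle $\sigma(G_n,x)=\log(|G_nv|/|v|)$. In this introduction $\mu$ is compactly supported, strongly irreducible and proximal.

At scales smaller than $n$, the cocycle behaves like a sum of independent real random variables, uniformly in $x$. The central limit theorem goes back to Le Page \cite{LeP82}. Xiao, Grama and Liu \cite{XGL22} proved a Berry--Esseen bound for the couple $(X_n^x,\sigma(G_n,x))$, together with a Cram\'er expansion covering all deviations of size $o(n)$. See \cite{CSXZ26,GQX26} for recent progress on Berry--Esseen bounds and local limit theorems.

At the scale $n$ the picture is incomplete. For the operator norm, Sert \cite{Ser19} established the full large deviation principle (LDP); see also Corso \cite{Cor26}. Its rate function is the Legendre transform of
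\begin{equation}\label{eq:Lambda}
\Lambda(s)=\lim_{n\to\infty}\frac1n\log\E\|G_n\|^s,\qquad s\in\R.
\end{equation}
For the cocycle, the quantity to understand is
\begin{equation}\label{eq:Lambdan}
\Lambda_n(s,x)=\frac1n\log\E\,e^{s\sigma(G_n,x)}.
\end{equation}
Spectral gap theory shows that $\Lambda_n(s,x)$ converges for all $s\geq0$, and gives exact asymptotics for the upper tail \cite{GL16,BM16,XGL20}. For $s<0$ it applies in a small neighbourhood of $0$ which depends on $\mu$ \cite{LeP82,XGL20,XGL23,Rus23}. The lower tail is therefore understood only near the Lyapunov exponent. Further out, $|G_nv|$ may be small because $v$ is close to a direction contracted by $G_n$, and special starting points may behave in special ways. The natural question is whether Cram\'er's theorem holds for the cocycle from a \emph{typical} starting point. To our knowledge this question was open.

Our first objective is to answer it in the negative. We construct a finitely supported, strongly irreducible and proximal law on $GL(8,\R)$ such that
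\begin{center}
$\frac1n\sigma(G_n,x)$ satisfies no LDP, for Lebesgue almost every $x$;
\end{center}
see Theorem \ref{thm:main}. The same is true for every law with the same support.

Our second objective is to locate the point at which the analogy with independent sums breaks down. For every $\mu$ and almost every $x$,
\begin{equation}\label{eq:range}
\lim_{n\to\infty}\Lambda_n(s,x)=\Lambda(s)\qquad\text{for all } s\geq-1,
\end{equation}
and the LDP holds on the corresponding half-line (Theorem \ref{thm:range}). Given $s_0<-1$, our example can be chosen so that $\Lambda_n(s,x)$ has no limit for any $s\leq s_0$. Thus $-1$ is the exact threshold. A suitable absolutely continuous component in $\mu$ restores the full LDP (Theorem \ref{thm:smooth}).

Our third objective is to show that starting the chain in equilibrium does not help. In every dimension $d\geq2$, the LDP can fail when the starting point is drawn from the stationary measure (Theorem \ref{thm:stat}). Specially constructed mixing stationary sequences without an LDP are known \cite{OP88,BS93}. Here the phenomenon occurs for a product of four matrices.

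The semigroup in our main example is Zariski dense in a product of three copies of $PGL(2)$, acting on a tensor product. We do not decide whether failure at almost every point can occur in a smaller dimension, or for a semigroup that is Zariski dense in $SL(d,\R)$.

\subsection{Key ideas of the approach}

The LDP for the norm rests on repetition. If an unlikely behaviour can be produced in time $n$ at a certain cost, then it can be produced in any much longer time at the same cost per step. To disprove the LDP we need a behaviour which is available only at sparse time scales, and which cannot be repeated. We obtain it on $V_1\otimes V_2\otimes V_3$, where each $V_i$ is a plane and $K$ is a large integer.

On $V_2$, a matrix $\tW$ has a repelling point whose coding is a fixed irregular sequence of digits. Each application of $\tW$ gains a factor $K^{-1}$, provided that it is paired with an earlier matrix which spelled one of these digits. The digit $0$ is spelled by matrices called $\tU$, and long blocks of zeros occur only at sparse scales.

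On $V_1$, each $\tU$ costs a factor $K$, which cancels this gain. There are however $K$ versions of $\tU$, and the cost disappears if their indices follow the base $K$ expansion of the starting vector. Since $\tW$ has only one version, a typical starting vector can no longer be followed after a long block of $\tW$'s. A macroscopic gain can therefore be collected only once.

On $V_3$ acts a subgroup of finite index of the modular group. Its dense orbits bring almost every vector to a position from which the scheme can start.

The main work is an upper bound valid for all words of a given length. We prove it up to errors $C^n$ with $C$ independent of $K$, and then take $K$ large.

The positive results are much softer. The proof of \eqref{eq:range} is the averaging argument of Kaufman's proof of the projection theorem \cite{Kau68}. Volume estimates for the set of contracted directions were also used by Dettmann, Jungers and Mason \cite{DJM20} for switched linear systems. The ping-pong argument in Lemma \ref{lem:modular} is classical, and so is the use of lacunary blocks of digits to prevent a limit from existing.

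\section{Main results}

\subsection{Notation and conditions}

All norms are Euclidean, and $\fm$ is the rotation invariant probability measure on $\PP^{d-1}$. We write $\Gamma_\mu$ for the semigroup generated by the support of $\mu$, and use the following conditions.

\medskip
\noindent\textbf{A1.} The support of $\mu$ is a compact subset of $GL(d,\R)$.

\smallskip
\noindent\textbf{A2.} $\Gamma_\mu$ preserves no finite union of non-zero proper subspaces, and contains a matrix with a simple dominant eigenvalue.
\medskip

Under \textbf{A2} the chain $X_n^x$ has a unique stationary measure $\nu$, and converges in law to $\nu$ for every $x$; see \cite{BL85}.

Real random variables $Y_n$ satisfy the LDP with the lower semicontinuous rate function $I$ if, for all Borel sets $B$,
\begin{equation}\label{eq:LDP}
-\inf_{B^\circ}I\leq\liminf_{n\to\infty}\frac1n\log\PP(Y_n\in B)
\leq\limsup_{n\to\infty}\frac1n\log\PP(Y_n\in B)\leq-\inf_{\overline B}I.
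\end{equation}
Whatever the rate function, this implies that for $q_1<q_2$,
\begin{equation}\label{eq:test}
\limsup_{n\to\infty}\frac1n\log\PP(Y_n\leq q_1)\leq
\liminf_{n\to\infty}\frac1n\log\PP(Y_n<q_2).
\end{equation}

We use two results of Sert \cite[Section 1]{Ser19}. First, under \textbf{A1} and \textbf{A2}, $\frac1n\log\|G_n\|$ satisfies the LDP with a convex rate function $I$. By Varadhan's lemma \cite{DZ}, $I$ and $\Lambda$ are Legendre transforms of each other. Second, let $\kappa(g)=(\kappa_1(g)\geq\dots\geq\kappa_d(g))$ be the logarithms of the singular values of $g$. If \textbf{A1} holds and $\Gamma_\mu$ is a Zariski dense subsemigroup of $SL(d,\R)$, then $\frac1n\kappa(G_n)$ satisfies the LDP with a rate function which we denote by $\mathcal J$.

\subsection{Large deviation principle from a typical starting point}

Let $q_*$ be the left derivative of the convex function $\Lambda$ at $-1$.

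\begin{theorem}\label{thm:range}
Assume \textbf{A1} and \textbf{A2}. For $\fm$-almost every $x$, the convergence \eqref{eq:range} holds, and $\frac1n\sigma(G_n,x)$ satisfies \eqref{eq:LDP} with the rate function $I$ for all Borel sets $B\subset[q_*,\infty)$.

Moreover, for $0<\alpha<1$, the set of $x$ such that $\Lambda_n(s,x)\not\to\Lambda(s)$ for some $s\geq-\alpha$ has Hausdorff dimension at most $d-2+\alpha$.
\end{theorem}

The next result allows $\mu$ to have a singular part.

\begin{theorem}\label{thm:smooth}
Let $\mu$ be compactly supported in $SL(d,\R)$. Assume that some convolution power of $\mu$ dominates a positive multiple of Haar measure on a neighbourhood of the identity. Then, for $\fm$-almost every $x$, $\frac1n\sigma(G_n,x)$ satisfies the LDP with the rate function
\[
\widetilde I(q)=\inf\Big\{\mathcal J(\kappa)+\sum_{i=1}^d(\kappa_i-q)^+:\ \kappa_d\leq q\leq\kappa_1\Big\}.
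\]
\end{theorem}

\subsection{Failure of the large deviation principle}

The following theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $s_0<-1$. There exist a finitely supported law $\mu$ on $GL(8,\R)$ satisfying \textbf{A2}, and numbers $q_1<q_2$, such that the following holds for $\fm$-almost every $x\in\PP^7$.
\begin{itemize}
\item[{\rm(a)}] For every $s\leq s_0$,
\[
\limsup_{n\to\infty}\Lambda_n(s,x)-\liminf_{n\to\infty}\Lambda_n(s,x)\geq|s|.
\]
\item[{\rm(b)}] We have $\PP(\sigma(G_n,x)<nq_2)=0$ for infinitely many $n$, and $\PP(\sigma(G_n,x)\leq nq_1)>0$ for infinitely many $n$.
\end{itemize}
Consequently, for every law with the same support as $\mu$ and for $\fm$-almost every $x$, the sequence $\frac1n\sigma(G_n,x)$ satisfies no LDP.
\end{theorem}

The last assertion follows from (b) and \eqref{eq:test}. Indeed, for a finitely supported law, an event of positive probability determined by $g_1,\dots,g_n$ has probability at least $c^n$ for some $c>0$.

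\begin{remark}
The matrices in the example have positive determinant. Fix $s\leq s_0$, replace each matrix $g$ by $(\det g)^{-1/8}g$, and give it a probability proportional to $\mu(g)(\det g)^{s/8}$. This changes $\Lambda_n(s,x)$ by a constant. Hence, for each $s<-1$, there is a finitely supported law on $SL(8,\R)$ satisfying \textbf{A2} for which $\Lambda_n(s,x)$ diverges almost everywhere. By Varadhan's lemma the LDP fails for this law too.
\end{remark}

We finally consider the chain in equilibrium.

\begin{theorem}\label{thm:stat}
For every $d\geq2$ there is a law on $GL(d,\R)$, supported on four matrices and satisfying \textbf{A2}, with the following property. If $X_0$ has law $\nu$ and is independent of $(g_n)_{n\geq1}$, then $\frac1n\sigma(G_n,X_0)$ satisfies no LDP.
\end{theorem}

\section{Three actions on the projective line}\label{sec:three}

In Sections \ref{sec:three}--\ref{sec:stat}, $K\geq1000$ is an integer, and an \emph{absolute} constant does not depend on $K$. We identify $y\in\R$ with the line spanned by the column vector $(y,1)$, and $\infty$ with the line spanned by $(1,0)$. Words are written in the order in which the matrices are applied.

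\subsection{Matching an irregular sequence of digits}

Let $L_k=2^{4^k}$ for $k\geq0$, so that $L_{k+1}=L_k^4$. For $i\geq0$, put $a_i=0$ if $L_k\leq i<L_k^2$ for some $k$, and $a_i=1$ otherwise. Set
\[
\xi=\sum_{i\geq0}a_iK^{-2i},\qquad Z(n)=\#\{0\leq i<n:\ a_i=0\}.
\]
Then
\begin{equation}\label{eq:Z}
Z(L_k)\leq\sqrt{L_k}.
\end{equation}
Define
\[
h_\tU=\begin{pmatrix}K^{-2}&0\\0&1\end{pmatrix},\quad
h_\tR=\begin{pmatrix}K^{-2}&1\\0&1\end{pmatrix},\quad
h_\tM=\begin{pmatrix}K^{-1}&2-\xi/K\\0&1\end{pmatrix},
\]
and let $h_\tW$ be the matrix with $h_\tW(2,1)=(2,1)$ and $h_\tW(3,1)=K^2(3,1)$. We say that the letter $\tU$ \emph{carries} the digit $0$ and that $\tR$ carries the digit $1$.

Let $\tau=\tau_1\ldots\tau_n$ be a word in $\tU,\tR,\tM,\tW$. A \emph{run} is a maximal block of consecutive letters $\tW$. Suppose that a run is immediately preceded by $\tM$. Its \emph{depth} is the largest $j\geq0$ such that the $j$ letters just before this $\tM$, read backwards, carry $a_0,\dots,a_{j-1}$. For $1\leq l\leq j$, the $l$-th letter of the run, if it exists, is \emph{paired} with the letter of this block carrying $a_{l-1}$. All other letters $\tW$ are unpaired. Each letter belongs to at most one pair.

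Put $D_i=[i-\frac1{10},i+\frac1{10}]$ and $D=D_0\cup D_1\cup D_2\cup D_3$.

\begin{lemma}\label{lem:match}
We have $h_{\tau_i}\ldots h_{\tau_1}(3,1)=z_i(y_i,1)$ with $y_i\in D$, for $0\leq i\leq n$. The ratio $|z_i/z_{i-1}|$ equals $1$ if $\tau_i\neq\tW$, lies in $[\frac12,2]$ if $\tau_i$ is a paired $\tW$, and is at least $K/2$ if $\tau_i$ is an unpaired $\tW$.
\end{lemma}

\begin{proof}
The matrices $h_\tU,h_\tR,h_\tM$ preserve the second coordinate, and map $D$ into $D_0,D_1,D_2$ respectively. We treat the runs one after another, proving also that $y_i\in D_2\cup D_3$ whenever $\tau_i=\tW$.

Let $y$ be the position just before a run. Then
\begin{equation}\label{eq:run}
h_\tW^l(y,1)=\alpha\,(2,1)+\beta_l\,(3,1),\qquad\alpha=3-y,\quad\beta_l=K^{2l}(y-2).
\end{equation}
The second coordinate is $\alpha+\beta_l$, and $\alpha+\beta_0=1$. We use two alternatives.
\begin{itemize}
\item[(i)] If $|\beta_l|\leq|\alpha|/11$, the position is in $D_2$ and $\frac{10}{11}\leq\frac{|\alpha+\beta_l|}{|\alpha|}\leq\frac{12}{11}$.
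\item[(ii)] If $|\beta_l|\geq11|\alpha|$, the position is in $D_3$ and $\frac{10}{11}\leq\frac{|\alpha+\beta_l|}{|\beta_l|}\leq\frac{12}{11}$.
\end{itemize}

If the run is not preceded by $\tM$, then $y=3$ or $y\in D_0\cup D_1$. Thus $|\alpha|\leq3.1$ and $|y-2|\geq0.9$. So (ii) holds for all $l\geq1$, and every ratio is at least $0.8K^2$.

Suppose that the run is preceded by $\tM$ and has depth $j$. Let $y'$ be the position before the $j$ matching letters, and let $\xi'=\sum_{i\geq0}a_{i+j}K^{-2i}\in D_{a_j}$. The matching letters send $y'$ and $\xi'$ to two points whose difference is $K^{-2j}(y'-\xi')$, and the image of $\xi'$ is $\xi$. Hence
\[
y-2=K^{-2j-1}(y'-\xi').
\]
By the maximality of $j$, the point $y'$ lies in some $D_i$ with $i\neq a_j$. Therefore $0.8\leq|y'-\xi'|\leq3.2$ and $0.9\leq\alpha\leq1.1$. For $0\leq l\leq j$ we get $|\beta_l|\leq3.2/K$, so that (i) holds. For $l>j$ we get $|\beta_l|\geq0.8K$, so that (ii) holds. The $l$-th ratio thus lies in $[\frac56,\frac65]$ for $l\leq j$. It is at least $0.6K$ for $l=j+1$, and at least $\frac56K^2$ for $l>j+1$.
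\end{proof}

\subsection{A subgroup of the modular group}

Let $\Delta$ be the group generated by the symmetric matrices
\[
A=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad B=\begin{pmatrix}1&-1\\-1&2\end{pmatrix}.
\]
Both have eigenvalues $\theta^{\pm1}$, where $\theta=(3+\sqrt5)/2$. Let $f_+,f_-$ be orthonormal eigenvectors of $A$ for $\theta,\theta^{-1}$. The group $\Delta$ is stable under transposition. Its image in $PSL(2,\mathbb Z)$ is the commutator subgroup, which has index $6$; see \cite{Coh55}. Its limit set is therefore the whole of $\PP^1$, and all its orbits in $\PP^1$ are dense \cite{Bea83}.

\begin{lemma}\label{lem:modular}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $r\geq1$, and let $\gamma$ be a product, in any order, of $a$ factors $A^r$ and $j$ factors from $\{A^{\pm1},B^{\pm1}\}$. Then $\|\gamma\|\geq c_1^{j+1}\theta^{ra}$.
\end{lemma}

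\begin{proof}
Consider the closed subsets $J_A=[-\infty,-1]\cup[0,1]$ and $J_B=[-1,0]\cup[1,\infty]$ of $\PP^1$. The map $A$ sends $[-1,\infty]$ onto $[0,1]$, and $A^{-1}$ sends the complement of $(0,1)$ onto $[-\infty,-1]$. Hence $A^eJ_B\subset J_A$ for all integers $e\neq0$. Conjugating by $y\mapsto-y$ gives $B^eJ_A\subset J_B$ for $e\neq0$.

The fixed points $(-1\pm\sqrt5)/2$ of $A$ are not in $J_B$. So there is $c_0\in(0,1)$ such that $|A^eu|\geq c_0\theta^{|e|}|u|$ for all $e\in\mathbb Z$ and all $u$ with direction in $J_B$.

Free reduction gives $\gamma=A^{e_t}B^{e'_t}\ldots A^{e_1}B^{e'_1}A^{e_0}$, where only $e_0$ and $e_t$ may vanish. We have $t\leq\sum|e'_i|\leq j$ and $\sum e_i\geq ra-j$. Apply $\gamma$ to $(0,1)$, whose direction belongs to $J_A\cap J_B$. Each power of $A$ then acts on a vector with direction in $J_B$, and each factor $B^{\pm1}$ multiplies the norm by at least $\theta^{-1}$. Thus $\|\gamma\|\geq c_0^{j+1}\theta^{ra-2j}$.
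\end{proof}

\subsection{Contraction of a typical vector}

Set
\[
u_\omega=\begin{pmatrix}K&\omega\\0&1\end{pmatrix}\quad(0\leq\omega<K,\ \omega\in\mathbb Z),\qquad
w=\begin{pmatrix}1&0\\1&K^{-1}\end{pmatrix}.
\]
Let $\tau$ be a word of length $n$ in an alphabet containing $\tU$ and $\tW$, and let $n_\tU$ be its number of letters $\tU$. For $\boldsymbol\omega\in\{0,\dots,K-1\}^{n_\tU}$, let $u_{\tau,\boldsymbol\omega}$ be the product obtained by applying $u_{\omega_i}$ at the $i$-th letter $\tU$, the matrix $w$ at each letter $\tW$, and the identity at the other letters.

Let $J=\lceil n\log10/\log K\rceil$, so that
\begin{equation}\label{eq:J}
10^n\leq K^J\leq K\,10^n.
\end{equation}
The \emph{head} of $\tau$ is its initial segment ending with the $J$-th letter $\tW$. If there are fewer than $J$ such letters, the head is the whole word. Let $n'_\tU$ be the number of letters $\tU$ in the head. The next lemma says that, for a typical vector, only these letters can avoid the expansion by $K$.

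\begin{lemma}\label{lem:typical}
Let $b=(b_1,b_2)$ be a standard Gaussian vector. Outside an event of probability at most
$\varepsilon_n=3\cdot10^{-n}+(2+n\log(10K))\,11^{-n}$,
we have, for all $p\geq1$,
\begin{equation}\label{eq:typical}
K^{-n_\tU}\sum_{\boldsymbol\omega}|u_{\tau,\boldsymbol\omega}b|^{-p}
\leq(2\cdot110^n)^p\,K^{-pn_\tU+(p-1)n'_\tU}.
\end{equation}
\end{lemma}

\begin{proof}
For row vectors we have
\[
(1,t)u_\omega=K\Big(1,\frac{\omega+t}K\Big),\qquad
(1,t)w=(1+t)\Big(1,\frac t{K(1+t)}\Big).
\]
The maps $t\mapsto(\omega+t)/K$ and $t\mapsto t/(K(1+t))$ preserve $[0,1]$ and are $K^{-1}$-Lipschitz on it. Let $\psi_i$ be the one associated with the $i$-th letter of $\tau$, with $\psi_i$ the identity if this letter is neither $\tU$ nor $\tW$. The first row of $u_{\tau,\boldsymbol\omega}$ is then $\varrho\,(1,t(\boldsymbol\omega))$, where $\varrho\geq K^{n_\tU}$ and $t(\boldsymbol\omega)=\psi_1\circ\dots\circ\psi_n(0)$. With $\zeta=-b_1/b_2$, it follows that
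\begin{equation}\label{eq:row}
|u_{\tau,\boldsymbol\omega}b|\geq K^{n_\tU}|b_2|\,|\zeta-t(\boldsymbol\omega)|.
\end{equation}

Let $\boldsymbol\omega'$ consist of the first $n'_\tU$ entries of $\boldsymbol\omega$, and define $t'(\boldsymbol\omega')$ in the same way using only the head. There are $N=K^{n'_\tU}$ choices of $\boldsymbol\omega'$. Put $\eta=10^{-n}/N$. By \eqref{eq:J} and the Lipschitz bounds,
\[
|t(\boldsymbol\omega)-t'(\boldsymbol\omega')|\leq\eta.
\]

The variable $\zeta$ has the Cauchy density, which is at most $1/\pi$. Hence, outside an event of probability $3\cdot10^{-n}$, we have $|b_2|\geq10^{-n}$ and $|\zeta-t'(\boldsymbol\omega')|\geq2\eta$ for all $\boldsymbol\omega'$. Also, for every real $t$,
\[
\E\min\{|\zeta-t|^{-1},\eta^{-1}\}\leq2+\log(1/\eta)\leq2+n\log(10K).
\]
By Markov's inequality, after enlarging the exceptional event to one of probability at most $\varepsilon_n$, we also have
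\[
\sum_{\boldsymbol\omega'}|\zeta-t'(\boldsymbol\omega')|^{-1}\leq11^nN.
\]
Outside this event $|\zeta-t(\boldsymbol\omega)|\geq\frac12|\zeta-t'(\boldsymbol\omega')|$. By \eqref{eq:row}, the left-hand side of \eqref{eq:typical} is at most
\[
(2\cdot10^n)^pK^{-pn_\tU}\,\frac1N\sum_{\boldsymbol\omega'}|\zeta-t'(\boldsymbol\omega')|^{-p}
\leq(2\cdot10^n)^pK^{-pn_\tU}\,\frac{(11^nN)^p}N,
\]
where we used $p\geq1$. This is \eqref{eq:typical}.
\end{proof}

\section{Proof of the failure at almost every starting point}

\subsection{Definition of the law}\label{sec:law}

Let $\R^8=V_1\otimes V_2\otimes V_3$ with $V_i=\R^2$, and fix an integer $r$ with $\theta^{2r}\geq K$. The support of $\mu$ consists of $K+7$ matrices, divided into eight types:
\[
\begin{array}{ll}
\tU:& u_\omega\otimes h_\tU\otimes\theta^{-r}A^r,\qquad0\leq\omega<K,\\[2pt]
\tR:& K\,\Id\otimes h_\tR\otimes\Id,\\[2pt]
\tM:& \Id\otimes h_\tM\otimes\Id,\\[2pt]
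\tW:& K^{-1}\,w\otimes h_\tW\otimes\Id,\\[2pt]
\tS_1,\dots,\tS_4:& \Id\otimes\Id\otimes A^{\pm1},\quad\Id\otimes\Id\otimes B^{\pm1}.
\end{array}
\]
Each matrix of type $\tU$ has probability $(1-7K^{-2})/K$, which lies between $\frac1{2K}$ and $\frac1K$. Each of the seven other matrices has probability $K^{-2}$.

\begin{lemma}\label{lem:A2}
The law $\mu$ satisfies \textbf{A2}.
\end{lemma}

\begin{proof}
The matrix of type $\tU$ with $\omega=0$ has the simple dominant eigenvalue $K$.

Let $H\subset PGL(2,\R)^3$ be the Zariski closure of the semigroup generated by the above triples. It is a group. A Zariski closed subgroup of $PGL(2,\R)$ contains $PSL(2,\R)$ as soon as it contains two non-trivial unipotent elements with different fixed points. We find such elements in the intersection of $H$ with each of the three factors.

In the first factor, take $u_0^{-1}u_1$ and its conjugate by $w$. In the second, the affine maps $h_\tR$ and $h_\tM$ have different fixed points in $\R$, so their commutator is a non-trivial translation. Take this translation and its conjugate by $h_\tW$, which does not fix $\infty$. In the third, use that $\Delta$ has finite index in the modular group.

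Hence $H\supset PSL(2,\R)^3$. A finite union of subspaces preserved by $\Gamma_\mu$ is preserved by $H$. Each of its maximal subspaces is then preserved by the connected group $SL(2,\R)^3$, which acts irreducibly on $\R^8$.
\end{proof}

For $v\in\R^8$, $f\in V_2$ and $f'\in V_3$, write
\[
v[f,f']=(\Id\otimes f^{\mathrm T}\otimes f'^{\,\mathrm T})\,v\in V_1.
\]

\subsection{An upper bound at all times}

\begin{lemma}\label{lem:upper}
There is an absolute constant $C_0>1$ such that, for almost every $v\in\R^8$, there is $n_0$ for which
\begin{equation}\label{eq:upper}
\E|G_nv|^{-p}\leq(KC_0^n)^p\,K^{-n+(p-1)Z(n)}\qquad\text{for all }n\geq n_0,\ p\geq1.
\end{equation}
\end{lemma}

\begin{proof}
A realization of $(g_1,\dots,g_n)$ is described by the word $\tau$ of its types and by the indices $\boldsymbol\omega$ of its letters $\tU$. Let $n_\tU,n_\tR,n_\tW$ count the corresponding letters of $\tau$. Then
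\[
G_n=K^{n_\tR-n_\tW}\,u_{\tau,\boldsymbol\omega}\otimes h_\tau\otimes k_\tau,
\]
where $h_\tau$ and $k_\tau$ are the products of the second and third factors. They do not depend on $\boldsymbol\omega$. Runs and pairs are defined after erasing the letters $\tS_i$, which act trivially on $V_2$. Let $P$ be the number of pairs, and $P_\tU$ the number of pairs containing a letter $\tU$.

\emph{Step 1: reduction to the first factor.}
Let $f_\tau$ and $f'_\tau$ be unit vectors with $h_\tau^{\mathrm T}e=\|h_\tau\|f_\tau$ and $k_\tau^{\mathrm T}e'=\|k_\tau\|f'_\tau$ for some unit vectors $e,e'$. Put $b_\tau=v[f_\tau,f'_\tau]$. Applying $\Id\otimes e^{\mathrm T}\otimes e'^{\,\mathrm T}$, which has norm $1$, we obtain
\[
|G_nv|\geq K^{n_\tR-n_\tW}\,\|h_\tau\|\,\|k_\tau\|\,|u_{\tau,\boldsymbol\omega}b_\tau|.
\]
Lemma \ref{lem:match} gives $\|h_\tau\|\geq2^{-n-2}K^{n_\tW-P}$, and Lemma \ref{lem:modular} gives $\|k_\tau\|\geq c_1^{n+1}$. Since $P\leq n_\tR+P_\tU$, there is an absolute constant $c_2>0$ such that
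\begin{equation}\label{eq:reduction}
|G_nv|\geq c_2^n\,K^{-P_\tU}\,|u_{\tau,\boldsymbol\omega}b_\tau|.
\end{equation}

\emph{Step 2: removal of a null set.}
If $v$ is a standard Gaussian vector of $\R^8$, then each $b_\tau$ is a standard Gaussian vector of $\R^2$. There are $8^n$ words $\tau$ of length $n$, and $\sum_n8^n\varepsilon_n<\infty$. By Lemma \ref{lem:typical} and the Borel--Cantelli lemma, for almost every $v$ and all large $n$, the bound \eqref{eq:typical} holds with $b=b_\tau$ for all $\tau$ of length $n$ and all $p\geq1$.

The probability of $(\tau,\boldsymbol\omega)$ is at most $K^{-n_\tU}K^{-2(n-n_\tU)}$. Together with \eqref{eq:reduction}, this gives
\begin{equation}\label{eq:sum}
\E|G_nv|^{-p}\leq\big(2\cdot110^nc_2^{-n}\big)^p\sum_\tau K^{E(\tau)},
\end{equation}
where
\[
E(\tau)=-2(n-n_\tU)+pP_\tU-pn_\tU+(p-1)n'_\tU.
\]

\emph{Step 3: counting the pairs.}
Let $P'$ be the number of paired letters $\tU$ in the head of $\tau$. We have $P_\tU\leq n_\tW\leq n-n_\tU$ and $P_\tU-P'\leq n_\tU-n'_\tU$. Therefore
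\begin{equation}\label{eq:E}
E(\tau)\leq-n+(p-1)(P_\tU-n_\tU+n'_\tU)\leq-n+(p-1)P'.
\end{equation}
We claim that
\begin{equation}\label{eq:once}
P'\leq J+Z(n).
\end{equation}
The head contains at most $J$ letters $\tW$, so at most $J$ pairs lie entirely in the head. Consider a pair whose letter $\tU$ is in the head and whose letter $\tW$ is not. The head then ends with a letter $\tW$ situated between these two. The only letters $\tW$ between the members of a pair belong to the run of that pair. So all such pairs belong to a single run, the one containing the last letter of the head. The letters $\tU$ paired with one run correspond to distinct indices $i<n$ with $a_i=0$. There are at most $Z(n)$ of them, which proves \eqref{eq:once}.

Insert \eqref{eq:E} and \eqref{eq:once} into \eqref{eq:sum}. Since there are $8^n\leq8^{pn}$ words, and $K^J\leq K10^n$ by \eqref{eq:J}, we obtain \eqref{eq:upper}.
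\end{proof}

\subsection{A lower bound at special times}

\begin{lemma}\label{lem:lower}
Let $v\in\R^8$ be such that the linear map $f'\mapsto v[e_2,f']$ from $V_3$ to $V_1$ is invertible, where $e_1=(1,0)$ and $e_2=(0,1)$. Then, as $k\to\infty$ and with $n=L_k^2$,
\[
\PP\big(|G_nv|\leq K^{-n/3+o(n)}\big)\geq2^{-n}K^{-4n/3-o(n)}.
\]
\end{lemma}

\begin{proof}
We exhibit one suitable word. Constants denoted by $C$ may depend on $v$ and $K$, but not on $k$.

\emph{Step 1: the initial position.}
The orbit of $\R f_+$ under $\Delta$ is dense, and $\Delta$ is stable under transposition. Hence there is $\gamma\in\Delta$ such that
\[
b:=v[e_2,\gamma^{\mathrm T}f_+]=b_2\,(-\zeta,1)\qquad\text{with }b_2\neq0,\ 0<\zeta<1.
\]
The matrix $\Id\otimes\Id\otimes\gamma$ is a product of $\ell$ letters $\tS_i$, where $\ell$ depends only on $v$. We apply these letters first. The resulting vector $v'$ satisfies $v'[e_2,f_+]=b$. Put
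\[
L=L_k,\qquad N=\lfloor2n/3\rfloor,\qquad m=n-\ell-N-L-1.
\]
Then $m=n/3-o(n)$, and $0\leq2m\leq N$ for large $k$.

\emph{Step 2: following the expansion of $\zeta$.}
Next apply $N$ letters $\tU$ whose indices $\omega_1,\dots,\omega_N$ are the first base $K$ digits of $\zeta$. Let $u=u_{\omega_N}\ldots u_{\omega_1}$. Since $u_\omega(-\zeta,1)=(-(K\zeta-\omega),1)$, we have $|ub|\leq2|b_2|$. On the other hand $\|u\|\leq2K^N$. The new vector $v''$ has the components
\begin{align*}
v''[e_2,f_+]&=ub, & v''[e_2,f_-]&=\theta^{-2rN}\,u\,v'[e_2,f_-],\\
v''[e_1,f_+]&=K^{-2N}\,u\,v'[e_1,f_+], & v''[e_1,f_-]&=K^{-2N}\theta^{-2rN}\,u\,v'[e_1,f_-].
\end{align*}
As $\theta^{2r}\geq K$, it follows that
\begin{equation}\label{eq:components}
|v''[e_2,f_\pm]|\leq C,\qquad|v''[e_1,f_\pm]|\leq CK^{-N}.
\end{equation}

\emph{Step 3: the final run.}
Now apply $L$ letters carrying $a_{L-1},\dots,a_0$, in this order, with the index $\omega=0$ for each $\tU$. Then apply $\tM$, and finally $m$ letters $\tW$. The whole word has length $n$. Let $h$ be the action of this third part on $V_2$.

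The first $L$ letters send $e_2$ to $(y_0,1)$, where $y_0=\sum_{i<L}a_iK^{-2i}$. Since $a_i=0$ for $L\leq i<n$, we have $|y_0-\xi|\leq2K^{-2n}$. By \eqref{eq:run} with $y=2+(y_0-\xi)/K$, we get $|he_2|\leq C$. The matrices $h_\tU,h_\tR,h_\tM$ contract $e_1=(3,1)-(2,1)$, so that $|he_1|\leq6K^{2m}\leq6K^N$.

On $V_1$ the third part has norm at most $\|w^m\|K^L\leq3K^L$. On $V_3$ it has norm at most $1$. Its scalar factors have a product at most $K^{L-m}$. With \eqref{eq:components} we conclude that
\[
|G_nv|\leq CK^{2L-m}=K^{-n/3+o(n)}.
\]
The word has probability at least $(2K)^{-N}K^{-2(n-N)}\geq2^{-n}K^{-4n/3-o(n)}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Put $p_0=-s_0>1$, and choose $K\geq1000$ such that
\begin{equation}\label{eq:K}
\frac13\Big(1-\frac1{p_0}\Big)\log K\geq1+\log(2C_0).
\end{equation}
This is possible because $C_0$ does not depend on $K$. The law $\mu$ of Section \ref{sec:law} satisfies \textbf{A2} by Lemma \ref{lem:A2}. The invertibility condition in Lemma \ref{lem:lower} fails only on a quadric. Hence Lemmas \ref{lem:upper} and \ref{lem:lower} both apply to almost every $v$. Fix such a $v$ and let $x=\R v$.

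Let $p\geq p_0$. Along $n=L_k$, the bounds \eqref{eq:upper} and \eqref{eq:Z} give
\[
\liminf_{n\to\infty}\Lambda_n(-p,x)\leq-\log K+p\log C_0.
\]
Along $n=L_k^2$, Lemma \ref{lem:lower} gives
\[
\limsup_{n\to\infty}\Lambda_n(-p,x)\geq-\log K+\frac{p-1}3\log K-\log2.
\]
By \eqref{eq:K}, the second right-hand side exceeds the first by at least $p$. This proves (a).

For (b), fix $n\geq n_0$, take $p$-th roots in \eqref{eq:upper} and let $p\to\infty$. Every product $G_n$ of positive probability then satisfies
\[
|G_nv|\geq K^{-1-Z(n)}C_0^{-n}.
\]
By \eqref{eq:K} we may choose $q_1,q_2$ with $-\frac13\log K<q_1<q_2<-\log C_0$. For large $k$, the event $\{\sigma(G_n,x)<nq_2\}$ has probability zero when $n=L_k$. By Lemma \ref{lem:lower}, the event $\{\sigma(G_n,x)\leq nq_1\}$ has positive probability when $n=L_k^2$. \qed

\section{Proof of the failure for the stationary chain}\label{sec:stat}

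\begin{proof}[Proof of Theorem \ref{thm:stat}]
Suppose first that $d=2$. Let $\mu$ be supported on
\[
Kh_\tU,\qquad Kh_\tR,\qquad h_\tM,\qquad K^{-1}h_\tW.
\]
Give $Kh_\tR$ the probability $\rho=4^{-7}$, and each other matrix the probability $(1-\rho)/3\in[\frac14,\frac13]$. Condition \textbf{A2} holds by the argument used for the second factor in Lemma \ref{lem:A2}.

Consider a random word of length $m+n$ applied to the vector $(3,1)$. We call its first $m$ letters the past and its last $n$ letters the future. Let $Y_{m,n}$ be the increase of the logarithm of the norm during the future. As $m\to\infty$, the position at time $m$ converges in law to $\nu$. Hence $Y_{m,n}$ converges in law to $\sigma(G_n,X_0)$.

\emph{Upper bound.}
Let $P^0$ be the number of pairs whose digit letter is in the past and whose letter $\tW$ is in the future. We apply Lemma \ref{lem:match}, noting that $1\leq|(y,1)|\leq4$ for $y\in D$. Up to a factor $2$ per letter, an unpaired $\tW$ does not decrease the second coordinate, and a paired $\tW$ divides it by $K$. If its partner is also in the future, the scalar factor $K$ of the partner compensates for this. Therefore
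\[
Y_{m,n}\geq-P^0\log K-(n+2)\log2.
\]
For large $n$, the inequality $Y_{m,n}<-\frac n2\log K$ thus forces $P^0\geq n/3$.

These $P^0$ pairs belong to a single run, whose depth is then at least $n/3$. The letter $\tM$ preceding this run is either at one of the $n$ positions of the future, or at a position $m-i$ of the past and followed by $i$ letters $\tW$, for some $i\geq0$. In both cases it is preceded by a prescribed block containing at least $n/3-Z(n)$ letters $\tR$. Summing over its position gives
\[
\PP\Big(Y_{m,n}<-\frac n2\log K\Big)\leq\Big(n+\sum_{i\geq0}3^{-i}\Big)\rho^{\,n/3-Z(n)}.
\]
Let $m\to\infty$, and then take $n=L_k\to\infty$. By \eqref{eq:Z},
\begin{equation}\label{eq:stat1}
\liminf_{n\to\infty}\frac1n\log\PP\Big(\sigma(G_n,X_0)<-\frac n2\log K\Big)\leq-\frac73\log4.
\end{equation}

\emph{Lower bound.}
Let $n=L_k^2$ and $m>n$. Suppose that the past ends with letters carrying $a_{n-1},\dots,a_0$ followed by $\tM$, and that the future consists of $n$ letters $\tW$. This event has probability at least $4^{-2n-1}\rho^{L_k}$. On it all letters of the future are paired, and Lemma \ref{lem:match} gives
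\[
Y_{m,n}\leq(n+2)\log2-n\log K\leq-\tfrac34n\log K.
\]
Letting $m\to\infty$ and then $k\to\infty$, we obtain
\begin{equation}\label{eq:stat2}
\limsup_{n\to\infty}\frac1n\log\PP\Big(\sigma(G_n,X_0)\leq-\frac{3n}4\log K\Big)\geq-2\log4.
\end{equation}
The bounds \eqref{eq:stat1} and \eqref{eq:stat2} contradict \eqref{eq:test}.

For general $d$, let the four matrices act on the symmetric power $\mathrm{Sym}^{d-1}(\R^2)$. This action is irreducible under $SL(2,\R)$, and \textbf{A2} still holds. By uniqueness, the stationary measure is the image of $\nu$ under $\R v\mapsto\R v^{\otimes(d-1)}$. On this image the cocycle is $d-1$ times the previous one, so the LDP fails again.
\end{proof}

\section{Proofs of the large deviation principles}

By \textbf{A1} there is a constant $M$ such that $|\sigma(G_n,x)|\leq Mn$. In particular, the functions $s\mapsto\Lambda_n(s,x)$ are $M$-Lipschitz, and it suffices to prove large deviation upper bounds for compact sets.

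\subsection{Proof of Theorem \ref{thm:range}}

For each $g$, choose measurably a unit vector $f_g$ such that $|gv|\geq\|g\|\,|\langle f_g,v\rangle|$ for all $v$.

\emph{Step 1: lower bounds, for every $x$.}
Let $f,v$ be unit vectors, and put $G_0=\Id$. By irreducibility, there is $j\geq0$ with $\PP(\langle f,G_jv\rangle\neq0)>0$. By compactness, there are $k$ and $\delta>0$ such that, for all unit vectors $f,v$,
\[
\sum_{j=0}^k\PP\big(|\langle f,G_jv\rangle|>\delta\big)\geq\delta.
\]
For $j\leq k$ write $G_n=G''G'G_j$, where $G'$ has $n-k$ factors. If $|\langle f_{G'},G_jv\rangle|>\delta$, then $\sigma(G_n,x)$ differs from $\log\|G'\|$ by at most a constant $C$. Condition on $G'$ and average over $j$. For every Borel set $B$ this gives
\[
\PP\big(\sigma(G_n,x)\in B+[-C,C]\big)\geq\frac\delta{k+1}\,\PP\big(\log\|G_{n-k}\|\in B\big).
\]
Thus the lower bound in \eqref{eq:LDP} holds for $\frac1n\sigma(G_n,x)$ with the rate function $I$. By the lower bound in Varadhan's lemma, $\liminf_n\Lambda_n(s,x)\geq\Lambda(s)$ for all $s$ and $x$.

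\emph{Step 2: upper bounds for the moments.}
For $s\geq0$, the inequality $\limsup_n\Lambda_n(s,x)\leq\Lambda(s)$ is immediate. Let $0<\alpha\leq1$, and let $\chi$ be a probability measure on $\PP^{d-1}$ such that
\begin{equation}\label{eq:slab}
\chi\{\R v:\ |v|=1,\ |\langle f,v\rangle|\leq t\}\leq Ct^\alpha\qquad\text{for all }|f|=1,\ t>0.
\end{equation}
For $-\alpha<s<0$ we then have $\int e^{s\sigma(g,x)}\chi(dx)\leq C_s\|g\|^s$ for all $g$. By Markov's inequality and the Borel--Cantelli lemma, for $\chi$-almost every $x$ and all large $n$,
\[
\E\,e^{s\sigma(G_n,x)}\leq n^2\,\E\|G_n\|^s.
\]
Apply this to all rational $s\in(-\alpha,0)$ and use the Lipschitz property. For $\chi$-almost every $x$, we obtain $\Lambda_n(s,x)\to\Lambda(s)$ for all $s\geq-\alpha$.

The measure $\fm$ satisfies \eqref{eq:slab} with $\alpha=1$, which proves \eqref{eq:range}. By Frostman's lemma, a Borel set of dimension greater than $d-2+\alpha$ carries a probability measure which gives mass at most $Ct^{d-2+\alpha}$ to balls of radius $t$. The set in \eqref{eq:slab} is covered by $Ct^{2-d}$ such balls, so this measure satisfies \eqref{eq:slab}. The assertion on the dimension follows.

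\emph{Step 3: upper bounds for the probabilities.}
For $q\geq q_*$, the concave function $s\mapsto sq-\Lambda(s)$ is non-decreasing on $(-\infty,-1]$. Hence $I(q)=\sup_{s\geq-1}(sq-\Lambda(s))$. The exponential Chebyshev inequality and \eqref{eq:range} now give the upper bound in \eqref{eq:LDP} for compact subsets of $[q_*,\infty)$, by the usual covering argument. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}

The semigroup $\Gamma_\mu$ has non-empty interior in $SL(d,\R)$, so it is Zariski dense and $\mathcal J$ is defined. Let $X$ have law $\fm$ and be independent of $(g_n)_{n\geq1}$.

\emph{Step 1: a uniformly distributed starting point.}
Fix $g$ and $t\in\R$, and put $\beta_i=\min\{1,e^{t-\kappa_i(g)}\}$. Use coordinates in an orthonormal basis of right singular vectors of $g$. A vector $v$ with $|v|\leq1$ and $|gv|\leq e^t|v|$ satisfies $|v_i|\leq\beta_i$ for all $i$. Conversely, suppose that $\kappa_d(g)\leq t\leq\kappa_1(g)$ and that $\beta_i/2\leq|v_i|\leq\beta_i$ for all $i$. Then $|v|$ and $e^{-t}|gv|$ both lie in $[\frac12,\sqrt d]$. Comparing volumes, we find constants $c,C>0$ depending only on $d$ such that
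\begin{align}
\fm\{x:\sigma(g,x)\leq t\}&\leq C\exp\Big(-\sum_i(\kappa_i(g)-t)^+\Big),\label{eq:vol1}\\
\fm\{x:|\sigma(g,x)-t|\leq C\}&\geq c\exp\Big(-\sum_i(\kappa_i(g)-t)^+\Big),\label{eq:vol2}
\end{align}
the second bound being valid for $\kappa_d(g)\leq t\leq\kappa_1(g)$.

We always have $\kappa_d(g)\leq\sigma(g,x)\leq\kappa_1(g)$. By \eqref{eq:vol1} and Varadhan's lemma, the upper exponential rate of $\PP(|\frac1n\sigma(G_n,X)-q|<\delta)$ is at most
\[
-\inf\Big\{\mathcal J(\kappa)+\sum_i(\kappa_i-q-\delta)^+:\ \kappa_d\leq q+\delta,\ \kappa_1\geq q-\delta\Big\}.
\]
This tends to $-\widetilde I(q)$ as $\delta\to0$, because $\mathcal J$ has compact level sets. For the lower bound, fix $\kappa$ with $\kappa_d\leq q\leq\kappa_1$. On the event that $\frac1n\kappa(G_n)$ is close to $\kappa$, apply \eqref{eq:vol2} with $t$ the point of $[\kappa_d(G_n),\kappa_1(G_n)]$ nearest to $nq$. The lower exponential rate is then at least $-\mathcal J(\kappa)-\sum_i(\kappa_i-q)^+$. Hence $\frac1n\sigma(G_n,X)$ satisfies the LDP with the rate function $\widetilde I$.

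\emph{Step 2: a fixed starting point.}
By Markov's inequality and the Borel--Cantelli lemma, for $\fm$-almost every $x$ and every interval $B$ with rational endpoints,
\[
\PP\big(\tfrac1n\sigma(G_n,x)\in B\big)\leq n^2\,\PP\big(\tfrac1n\sigma(G_n,X)\in B\big)
\]
for all large $n$. This gives the upper bound for compact sets.

Since $SL(d,\R)$ is connected, some convolution power $\mu^{*l}$ dominates a positive multiple of Haar measure on the compact set $\{g:\|g\|\leq2\}$. This set is invariant under left multiplication by rotations. Consequently the law of $X_l^x$ dominates $c\,\fm$ for some $c>0$, for every $x$. The first $l$ steps change the cocycle by a bounded amount. By the Markov property, the lower bound of Step 1 therefore holds from every $x$. \qed

\end{document}
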